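\documentclass[aps,pre,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Or}{{\cal O}}

\begin{document}

\title{Exact energy cost and collapse times of symmetry-breaking states
of finite systems with a U(1) symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum lattice systems of large but finite volume $V$ whose
ground state has long-range order associated with a U(1) symmetry.
Shimizu and Miyadera argued, from postulates on the finite-size spectrum and
a heuristic estimate of the charge fluctuation, that a `pure phase vacuum'
(PPV) lies at least $\Or(V^0)$ above the `symmetric ground state' (SGS).
We determine this energy exactly, assuming only that the compressibility of
the infinite system is finite.
For PPVs whose transverse order parameter has variance $vV$, the least excess
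energy as $V\to\infty$ is an explicit functional of the dynamical
susceptibility of the infinite system.
It is at least $\mu' m^2/8v$, where $m$ is the order parameter and $\mu'$ is
the derivative of the chemical potential with respect to the density.
This inequality holds for arbitrary states, even in systems for which the
earlier bound fails.
We also treat the collapse time for general lattice systems.
The wave function of such a PPV collapses in a time $\Or(V^0)$, whereas the
densities of all local observables are preserved for times $o(\sqrt V)$.
For the Heisenberg antiferromagnet with large spin we prove that the order
parameter does collapse at times of order $\sqrt V$.
\end{abstract}
\pacs{11.15.Ex, 05.30.-d, 75.10.Jm}
\maketitle

A finite quantum system with long-range order usually has a ground state that
respects the symmetry, although the states seen in macroscopic samples break
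it \cite{Anderson}.
The energy difference between the two kinds of states matters for two reasons:
(i) it controls how long a symmetry-breaking state survives in a small magnet
or condensate, and
(ii) it tells where such a state is to be found in the spectrum of a finite
cluster.
Following Shimizu and Miyadera \cite{SM}, we call the former state the
`symmetric ground state' (SGS), and a state that approximates a
symmetry-breaking vacuum of the infinite system a `pure phase vacuum' (PPV).
The general rigorous results on this difference are {\em upper} bounds.
Horsch and von der Linden \cite{HL}, Koma and Tasaki \cite{KT}, and Tasaki
\cite{Tasaki} constructed symmetry-breaking states whose excess energy
vanishes as the volume $V$ grows, and Tasaki and Watanabe \cite{TW} bounded the
charge gap by $\Or(1/V)$.
It is also known that exact symmetry-breaking ground states have anomalously
large transverse fluctuations when the susceptibility of the charge is finite
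\cite{PS,Momoi}, but this does not tell how much energy is needed to suppress
them.
A {\em lower} bound was obtained in Ref.\ \cite{SM}.
It reads $\mu'\av{\delta N^2}/2V$, where $N$ is the charge and $\mu'$ is the
derivative of the chemical potential with respect to the density, and it was
argued to be $\Or(V^0)$.
It rests, however, on the postulate that the lowest energy at charge $N$ is
exactly $V$ times a smooth function of $N/V$.
The existence of the thermodynamic limit gives this only up to an error $o(V)$,
which may be far larger than the quantity to be estimated.
Moreover, the size of $\av{\delta N^2}$ was found heuristically, and the
collapse time of PPVs was left open except for a particular state of bosons.

In this paper we compute the least energy of a PPV exactly, for general
finite-range lattice systems and without any postulate on the finite-size
spectrum.
If the transverse order parameter has variance $vV$, the least excess energy is
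the function ${\cal E}(v)$ of Eq.\ (\ref{Ev}), which depends only on the
linear response of the infinite system.
We show that ${\cal E}(v)\ge\mu'm^2/8v$, where $m$ is the order parameter, and
that this lower bound applies to all states, whether PPVs or not.
As far as we know, neither the exact value nor a lower bound in terms of
thermodynamic data alone has been obtained before.
We then prove that the wave function collapses in a time $\Or(V^0)$, whereas
the collapse time of local observables is at least of order $\sqrt V$, and we
give a model in which the latter order is attained.

We take a periodic cubic lattice with $V=L^d$ sites and a finite-dimensional
Hilbert space at each site, and put $\hbar=1$.
Limits refer to $V\to\infty$ along a sequence unless stated otherwise, and $c$
denotes various constants independent of $V$.
For a local operator $b$ with translates $b_x$, we write
$\bar b=V^{-1}\sum_x b_x$ and call it an average.
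The Hamiltonian is $H=V\bar h$ with a local $h$.
It commutes with the charge $N=V\bar n$, where $n$ is a single-site operator
with integral eigenvalues.
Let $E_V(\mu)$ be the lowest eigenvalue of $H-\mu N$.
For fixed $\mu$ we put
\begin{equation}
K=H-\mu N-E_V(\mu)\ge0 .
\end{equation}
The SGS is a unit vector $\Omega$ with $K\Omega=0$ and $N\Omega=N_0\Omega$.
The excess energy of a state is $\av K$, which equals the difference of the
expectation values of $H$ when $\av N=N_0$.
The function $e(\mu)=\lim E_V(\mu)/V$ is concave, and our only assumption is
\begin{equation}
\frac1{\mu'}\equiv\limsup_{u\to0}
\frac{2e(\mu)-e(\mu+u)-e(\mu-u)}{u^2}<\infty .
\label{comp}
\end{equation}
This is the usual compressibility when $e$ is twice differentiable.
By concavity, Eq.\ (\ref{comp}) holds for almost every $\mu$ in every model.
We take the right-hand side to be nonzero, because otherwise the symmetry is
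not broken [see the derivation of Eq.\ (\ref{gold})].

The order parameter is a local operator $\phi=a_1+ia_2$, with $a_1,a_2$
Hermitian and $[N,\phi]=-\phi$. Thus $i[a_2,N]=a_1$.
A {\em vacuum} is a translation-invariant state $\omega$ of the infinite
lattice with $\omega(h-\mu n)=e(\mu)$.
A {\em PPV of $\omega$} is a sequence of finite-volume states such that
\begin{equation}
\av{[\bar b-\omega(b)]^2}\to0
\quad\mbox{for every Hermitian local $b$.}
\label{ppv}
\end{equation}
This includes all translation-invariant sequences that approach a vacuum with
the cluster property \cite{cluster}.
We call a PPV {\em normal} if every $V\bar b$ has variance $\Or(V)$, as was
required in Ref.\ \cite{SM}. We put
\begin{equation}
m=\omega(a_1),\qquad q=\sqrt V\,\bar a_2,\qquad \delta q=q-\av q .
\end{equation}
When $\omega(\phi)$ is real, $q$ is the transverse fluctuation of the order
parameter.

We shall use the Lieb--Robinson bound in the following form \cite{LR}.
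For a local $b$, the operator $b(t)=e^{iKt}be^{-iKt}$ converges in norm as
$V\to\infty$, and it is within $c\,e^{c|t|-r/c}$ of an operator supported
within distance $r$ of the origin.
Call a norm-convergent sequence of operators {\em quasi-local} if, uniformly in
$V$, it has such approximations with errors that decay faster than any power of
$r$.
Then $b(t)$ and $\int_0^\infty e^{-yt}b(t)dt$ ($y>0$) are quasi-local, and
Eq.\ (\ref{ppv}) extends to quasi-local operators by approximation.
If $b$ and $b'$ are quasi-local, so is $\sum_x[b_x,b']$, whose average is
$V[\bar b,\bar b']$.
Hence {\em each commutator of averages is $1/V$ times another average}.
For local $b,b'$ we also have $V\|[\bar b(t),\bar b']\|\le c(1+|t|)^d$, which
allows us to take $V\to\infty$ inside Laplace transforms.

We first describe the linear response of a vacuum $\omega$, evaluating all
expectation values in one of its PPVs.
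For a Hermitian quasi-local $b$ and $B=V\bar b$,
\begin{equation}
0\le\frac1V\av{e^{isB}Ke^{-isB}}
=\frac{\av K}V+\frac sV\av{i[B,K]}+\frac{s^2}{2V}\av{[B,[K,B]]}+\Or(|s|^3),
\label{passive}
\end{equation}
uniformly in $V$.
Since $\av K/V\to0$, the linear term vanishes in the limit, so that $\omega$ is
stationary.
Furthermore, $D(b)\equiv\lim\av{[B,[K,B]]}/V\ge0$.
The response function
\begin{equation}
R(t)=\lim\av{i[q(t),q]}=\sum_x\omega\bigl(i[a_{2,x}(t),a_2]\bigr)
\end{equation}
is odd by stationarity, and $R'(t-t')=\lim\av{[q(t'),[K,q(t)]]}$.
Applying $D(b)\ge0$ to real linear combinations of the $a_2(t)$, we see that
$R'$ is positive definite.
By Bochner's theorem, $R'(t)=\int\cos\nu t\,\rho(d\nu)$ with a finite positive
measure $\rho$ on $[0,\infty)$.
The susceptibility at imaginary frequency is therefore
\begin{equation}
G(y)\equiv\int_0^\infty e^{-yt}R(t)\,dt=\int\frac{\rho(d\nu)}{\nu^2+y^2}.
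\end{equation}
As $y$ runs from $0$ to $\infty$, $y^2G(y)$ increases from
$D_0\equiv\rho(\{0\})$ to $D_\infty\equiv R'(0)$.

The weight $D_0$ is controlled by thermodynamics.
Take $b=y\int_0^\infty e^{-yt}a_2(t)dt$.
Then $D(b)=\int y^2(\nu^2+y^2)^{-1}\rho(d\nu)=y^2G(y)$, and
$\av{i[B,N]}/V\to m$ by stationarity.
Using the PPV transformed by $e^{-isB}$ as a trial state for $H-(\mu+u)N$, we
find
\[
e(\mu+u)\le e(\mu)+\frac{s^2}2y^2G(y)-u[\omega(n)+sm]+\Or(|s|^3+|u|s^2).
\]
We put $s=\theta u$, add the same inequality for $-u$, and let $u\to0$.
This gives $1/\mu'\ge2\theta m-\theta^2y^2G(y)$ for every real $\theta$, i.e.,
$y^2G(y)\ge\mu'm^2$. Letting $y\to0$,
\begin{equation}
D_0\ge\mu'm^2 .
\label{gold}
\end{equation}
With $D_\infty$ in place of $D_0$, this is an inequality of a known type
\cite{Wagner,TW}.

We now define
\begin{equation}
F(\lambda)=\frac1{2\pi}\int_0^\infty\ln[1+\lambda G(y)]\,dy,\qquad
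{\cal E}(v)=\sup_{\lambda\ge0}\Bigl[F(\lambda)-\frac{\lambda v}2\Bigr].
\label{Ev}
\end{equation}
Since $\int_0^\infty\ln(1+\alpha^2/y^2)dy=\pi|\alpha|$, we have
$\sqrt{\lambda D_0}\le2F(\lambda)\le\sqrt{\lambda D_\infty}$.
In particular, only $\lambda\le D_\infty/v^2$ matters in the supremum.
Rescaling $y$ by $\sqrt\lambda$ shows that
$2F(\lambda)/\sqrt\lambda\to\sqrt{D_0}$ as $\lambda\to0$. Hence
\begin{equation}
\frac{\mu'm^2}{8v}\le\frac{D_0}{8v}\le{\cal E}(v)\le\frac{D_\infty}{8v},
\qquad\lim_{v\to\infty}v\,{\cal E}(v)=\frac{D_0}8 .
\label{bounds}
\end{equation}

To relate ${\cal E}(v)$ to finite systems, we study a variational problem.
Let $M$ and $q$ be, for the moment, any Hermitian matrices with
$\|[q,[M,q]]\|\le\Gamma$, and let
\begin{equation}
J(\lambda)=\min_{\|\psi\|=1}\Bigl[\av M+\frac\lambda2\av{\delta q^2}\Bigr].
\label{J}
\end{equation}
For every real $z$ we have $M+\lambda(q-z)^2/2\ge J(\lambda)$, so mixed states
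do not give a lower value.
For $\lambda>0$, take a minimizer $\psi$, define $\delta q$ and $\av\cdot$ with
respect to it, and put
\[
T=M+\frac\lambda2\delta q^2-J(\lambda).
\]
Then $T\ge0$, $T\psi=0$, and $T-\lambda z\,\delta q+\lambda z^2/2\ge0$ for all
$z$.
Evaluating the last inequality on $\psi+z\zeta$ to order $z^2$, we get
\[
\av{\zeta|T|\zeta}-2\lambda\,{\rm Re}\av{\zeta|\delta q|\psi}+\lambda/2\ge0
\]
for every vector $\zeta$.
Hence $\delta q\,\psi$ is orthogonal to the kernel of $T$.
Choosing $\zeta=\lambda T^{-1}\delta q\,\psi$ gives the first of the
inequalities
\begin{equation}
2\av{\delta q\,T^{-1}\delta q}\le1/\lambda,\qquad
2\av{\delta q\,T\,\delta q}=\av{[q,[M,q]]}\le\Gamma .
\label{sum}
\end{equation}
The first inequality is the key to what follows: it shows that very low
excitations, about which we know nothing, contribute little to the variance.
Indeed, for $g(y)\equiv2\av{\delta q\,T(T^2+y^2)^{-1}\delta q}$ we have
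\begin{equation}
\av{\delta q^2}=\frac1\pi\int_0^\infty g(y)\,dy,\qquad
0\le g(y)\le\min(1/\lambda,\Gamma/y^2).
\label{var}
\end{equation}
The Schwarz inequality and Eq.\ (\ref{sum}) also give
$\av{\delta q^2}\le\frac12\sqrt{\Gamma/\lambda}$.
The function $J$ is continuous and concave, and $J'=\av{\delta q^2}/2$ wherever
it is differentiable. Therefore
\begin{equation}
0\le J'(\lambda)\le\tfrac14\sqrt{\Gamma/\lambda},\qquad
J(\lambda)\le J(0)+\tfrac12\sqrt{\Gamma\lambda}.
\label{cost}
\end{equation}

Equation (\ref{cost}) implies that all fluctuations can be made normal at a
small cost.
Let $b_1,b_2,\dots$ be a basis of the Hermitian local operators, with
$\|b_j\|=1$, and let $q_j=\sqrt V\,\bar b_j$.
For each $V$ we use the finitely many $b_j$ that fit in the lattice.
Suppose that $\|[q_j,[M,q_j]]\|$ is bounded in $V$ for each $j$.
We add to $M$ the terms $\lambda_j(q_j-z_j)^2/2$ one by one, where
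$\lambda_j\le1$ and $z_j$ is the mean of $q_j$ in a minimizer of the
corresponding problem (\ref{J}).
Since $\|q_i-z_i\|\le2\sqrt V$, $\|[q_j,q_i]\|=\Or(1)$ and
$\|[q_j,[q_i,q_j]]\|=\Or(V^{-1/2})$, the double commutator at step $j$ is
bounded by some $\Gamma_j\ge1$ that is independent of $V$ and of the
$\lambda_i$.
Given $0<\eta\le1$, take $\lambda_j=4^{-j}\eta^2/\Gamma_j$.
By Eq.\ (\ref{cost}), all the steps together raise the lowest eigenvalue,
$\min M$, by less than $\eta$.
A ground state of the final operator thus satisfies
\begin{equation}
\av M\le\min M+\eta,\qquad\av{\delta q_j^2}\le c_j/\eta\quad\mbox{for all $j$},
\label{normal}
\end{equation}
where $c_j=2\cdot4^j\Gamma_j$ does not depend on $V$ or $\eta$.

To single out a vacuum $\omega$ we use the operator
\begin{equation}
W=\sum_jw_j[\bar b_j-\omega(b_j)]^2,\qquad w_j=2^{-j-2}\ell_j^{-3},
\end{equation}
where $\ell_j\ge1$ is the number of sites in a support of $b_j$.
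Then $0\le W\le1$, and Eq.\ (\ref{ppv}) is equivalent to $\av W\to0$.
More generally, for bounded vectors $\zeta$ and a quasi-local $b$,
\begin{equation}
\av{\zeta|W|\zeta}\to0\quad\mbox{implies}\quad
\|[\bar b-\omega(b)]\zeta\|\to0 .
\label{sharp}
\end{equation}
Each commutator involving $\bar b_j$ costs at most one more factor of
$\ell_j$, which the weights absorb. Hence
\begin{equation}
\|[W,\bar b]\|,\quad\|[q_j,[W,q_j]]\|,\quad\|[q,[W,q]]\|,\quad
\|[W,[K,W]]\|\quad\mbox{are all $\Or(1/V)$.}
\label{Wcomm}
\end{equation}

We can now solve the variational problem as $V\to\infty$.
Take any PPV of $\omega$ with bounded energy, and denote its expectation values
by $\av\cdot_0$.
Put $\Lambda=\min(V^{1/4},\av W_0^{-1/2})$, so that $\Lambda\to\infty$ and
$\Lambda\av W_0\to0$.
In Eq.\ (\ref{J}) we choose $M=K+\Lambda W$ and $q=\sqrt V\bar a_2$.
Then $\Gamma$ may be taken independent of $V$, and
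\begin{equation}
0\le J(0)\le\av K_0+o(1).
\label{J0}
\end{equation}
Fix $\lambda,y>0$.
Both $J(\lambda)$ and $\|\delta q\,\psi\|$ are bounded.
Because $\Lambda W\le T+J(\lambda)$, Eq.\ (\ref{sum}) shows that $\psi$ and
$\delta q\,\psi$ both satisfy the hypothesis of Eq.\ (\ref{sharp}).
We introduce the Hermitian operators
\[
Z=\int_0^\infty e^{-yt}[q(t)-\av q]\,dt,\qquad\hat G=i[Z,q],
\]
where the time evolution is still generated by $K$.
The operator $\hat G$ is the average of a quasi-local operator whose value in
$\omega$ is $G(y)$.
Since $i[K,Z]=yZ-\delta q$, we have the identity
\begin{equation}
i[T,Z]=yZ-\delta q-\lambda\hat G\,\delta q-\frac\lambda2[q,\hat G]
+i\Lambda[W,Z].
\end{equation}
The last two terms have norms $\Or(V^{-1/2})$ and $\Or(V^{-1/4})$.
We apply the identity to $\psi$, and use $T\psi=0$ and Eq.\ (\ref{sharp}) with
$\zeta=\delta q\,\psi$. Since $\|(y-iT)^{-1}\|\le1/y$, we obtain
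\[
Z\psi=[1+\lambda G(y)]\,(y-iT)^{-1}\delta q\,\psi+o(1).
\]
Inserting this into $\av{\hat G}=2\,{\rm Im}\av{\delta q\,Z}$, whose left-hand
side tends to $G(y)$, we find
\begin{equation}
g(y)\to\frac{G(y)}{1+\lambda G(y)} .
\label{rpa}
\end{equation}
This has the form of the random-phase approximation \cite{rpa}.
Dominated convergence, first in Eq.\ (\ref{var}) and then in
$\int_0^\lambda J'$ with the bound (\ref{cost}), gives
\begin{equation}
\av{\delta q^2}\to2F'(\lambda),\qquad J(\lambda)-J(0)\to F(\lambda).
\label{limit}
\end{equation}
Using the original PPV as a trial state in Eq.\ (\ref{J}), and $J(0)\ge0$, we
conclude that every PPV of $\omega$ obeys
\begin{equation}
\liminf\Bigl[\av K+\frac\lambda2\av{\delta q^2}\Bigr]\ge F(\lambda)
\quad\mbox{for all $\lambda>0$.}
\label{lower}
\end{equation}
[The boundedness of the energy is no restriction here: if the left-hand side is
finite, we pass to a subsequence that realizes it.]

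We next show that this bound is attained for the vacua contained in the SGS.
Since averages commute as $V\to\infty$, there is a subsequence of volumes, to
which we pass, along which their joint moments in $\Omega$ converge to those of
a probability measure $P$ on translation-invariant states \cite{measure}.
We call the states in the support of $P$ the {\em pure phases of the SGS}.
They are vacua, because $K\ge0$ and $K\Omega=0$, and $P$ is U(1) invariant.
If the SGS has long-range order,
$\av{\Omega|\bar\phi^\dagger\bar\phi|\Omega}\to m_0^2>0$, one of them therefore
has $\omega(\phi)=m\ge m_0$.
For any pure phase $\omega$ of the SGS, consider $f\Omega$ with $f=(1-W)^r$.
The limiting distribution of $W$ in $\Omega$ has $0$ in its support.
Hence $\|f\Omega\|$ has a positive limit for each $r$, and the mean of $W$ in
the normalized state tends to zero if $V\to\infty$ and then $r\to\infty$.
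As in Refs.\ \cite{HL,KT,Tasaki}, the energy is a double commutator,
\[
\av{\Omega|fKf|\Omega}=\tfrac12\av{\Omega|[f,[K,f]]|\Omega}
\le\tfrac12r^2\|[W,[K,W]]\|=\Or(r^2/V).
\]
Letting $r$ grow slowly enough with $V$, we get a PPV of $\omega$ with
$\av K\to0$.

With this PPV as the reference state, Eq.\ (\ref{J0}) gives $J(0)\to0$.
Let $m\ne0$, so that $D_0>0$.
Then $2F'(\lambda)$ decreases continuously from $\infty$ to $0$, and for each
$v>0$ there is a $\lambda$ with $2F'(\lambda)=v$.
By Eq.\ (\ref{limit}), the minimizers $\psi$ form a PPV with
\[
\av{\delta q^2}\to v,\qquad
\av K\le J(\lambda)-\frac\lambda2\av{\delta q^2}
\to F(\lambda)-\frac{\lambda v}2={\cal E}(v).
\]
We call it the optimal PPV.
Applying Eq.\ (\ref{normal}) to $M=T$ with a small fixed $\eta$, we also obtain
a {\em normal} PPV with
$\av K+\lambda\av{\delta q^2}/2\le F(\lambda)+\eta+o(1)$.
Comparison with Eq.\ (\ref{lower}) at $\lambda\pm\sqrt\eta$ shows that all
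limit points of its variance and of its energy are within $\Or(\sqrt\eta)$ of
$v$ and ${\cal E}(v)$.
A slight increase of $\lambda$ brings the variance below $v$.

We have thus arrived at our first main result.
{\em For every pure phase $\omega$ of the SGS with $m\ne0$, and every $v>0$,
\begin{equation}
\min\bigl\{\liminf\av K:\ \mbox{PPVs of $\omega$ with }
\limsup\av{\delta q^2}\le v\bigr\}={\cal E}(v),
\label{main}
\end{equation}
and the infimum over normal PPVs has the same value.
The lower bound ${\cal E}(v)$ holds for the PPVs of every vacuum.}

The simpler bound $\mu'm^2/8v$ does not even require Eq.\ (\ref{ppv}).
Fix $\lambda>0$, take any numbers $z=\Or(\sqrt V)$, and put
\[
M=K-\tfrac12\sqrt{\lambda\mu'}\,\bar a_1+\frac\lambda2(q-z)^2 .
\]
Suppose that $\min M$ stays below a negative constant along a subsequence.
Equation (\ref{normal}) with $\eta=V^{-1/2}$ then provides states with
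$\limsup\av M<0$, bounded $\av K$, and $\av{\delta\bar b_j^2}\to0$ for all $j$.
Along a further subsequence all $\av{\bar b_j}$ converge, and these states form
a PPV of some vacuum $\omega$.
But Eqs.\ (\ref{lower}) and (\ref{gold}) give
$\liminf\av M\ge F(\lambda)-\frac12\sqrt{\lambda\mu'}\,\omega(a_1)\ge0$,
a contradiction. Hence $M\ge-o(1)$.
Choosing $z=\av q$ and optimizing $\lambda$, we obtain our second main result.
{\em Every sequence of states with $\av{\bar a_1}\to m>0$ and
$\limsup\av{\delta q^2}\le v$ satisfies}
\begin{equation}
\liminf\av K\ge\frac{\mu'm^2}{8v}.
\label{universal}
\end{equation}

Let us compare these results with the earlier ones.
Equation (\ref{universal}) proves the conclusion of Ref.\ \cite{SM} that a
symmetry-breaking state with normal fluctuations costs an energy which does not
vanish as $V\to\infty$.
It also shows that the states of Refs.\ \cite{KT,Tasaki} must have
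$\av{\delta q^2}\to\infty$ whenever their excess energy vanishes.
The right-hand side equals $\mu'\av{\delta N^2}/2V$ at the smallest value
$\av{\delta N^2}=m^2V/4v$ allowed by the uncertainty relation.
Nevertheless, it cannot be derived in that way, because the bound
$\mu'\av{\delta N^2}/2V$ is false in general.
For example, take spins $1/2$ in $d\ge2$ at $\mu=0$, with XX couplings only
between sites two steps apart along the first axis, and let $L/2$ be odd.
The system consists of $2L^{d-1}$ rings of odd length.
Each ring has two ground states of different charge, related by spin reversal.
Superposing two ground states that differ in $\lceil\sqrt V\rceil$ rings gives
$\av K=0$ and $\av{\delta N^2}\ge V/4$, although the XX chain has
$0<\mu'<\infty$.
If these rings are added to an ordered system as a decoupled component, they
lower $\mu'$ but leave $G$ unchanged.
Thus Eq.\ (\ref{gold}) can be strict.
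By Eq.\ (\ref{bounds}), the coefficient that actually determines the energy for
large $v$ is $D_0/m^2$, not $\mu'$.

We now turn to the collapse times.
We evolve states with $K$, which differs from the evolution with $H$ only by a
U(1) rotation through the angle $\mu t$.
Let $\psi$ now denote any PPV of state vectors with $m\ne0$, bounded $\av K$,
and $\limsup\av{\delta q^2}\le v$.
Let $Y=\sqrt V\,\bar b+{\rm const}$, with a Hermitian quasi-local $b$, and let
$\beta=\lim\av{i[Y,q]}$.
For fixed $s$ we have $[\delta q,e^{isY}]=-s\,e^{isY}i[Y,q]+\Or(V^{-1/2})$.
Taking the expectation value and using Eq.\ (\ref{ppv}), we get
\begin{equation}
\limsup|\av{e^{isY}}|\le\frac{2\sqrt v}{|\beta s|}.
\label{char}
\end{equation}
We first choose $Y=q(t)-\av q$, for which $\beta=R(t)$.
Note that $R(t)/t\to D_0>0$ as $t\to\infty$.
Since $\|Ye^{iKt}\psi\|=\|\delta q\,\psi\|$, splitting the identity into
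$e^{-Y^2/2r^2}$ and the remainder gives, for any $r>0$,
\[
|\av{e^{-iKt}}|\le\|\delta q\,\psi\|/r+\av{e^{-Y^2/r^2}}^{1/2}.
\]
The last expectation value is a Gaussian average of $\av{e^{isY}}$ over $s$.
By Eq.\ (\ref{char}) it vanishes if $V\to\infty$ and then $t\to\infty$.
Since $r$ is arbitrary,
\begin{equation}
\lim_{t\to\infty}\limsup_{V\to\infty}|\av{e^{-iKt}}|=0 .
\label{wave}
\end{equation}
On the other hand, $|1-\av{e^{-iKt}}|\le|t|\av K$.
The collapse time of the wave function is therefore exactly of order $V^0$.

Observables change much more slowly.
For $A\ge0$ and a Hermitian $X$, Taylor's theorem and the inequality
$\av{e^{isX}Ae^{-isX}}\ge0$ for all $s$ yield \cite{speed}
\begin{equation}
|\av{i[A,X]}|^2\le2\av A\,\|[X,[A,X]]\| .
\label{speed}
\end{equation}
Let $U$ be any real function with $K\ge U(N)$ whose first and second
differences, for arguments of $\Or(V)$, are $\Or(1)$ and $\Or(1/V)$.
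The choice $U=0$ is always allowed.
Let $b$ be local with $[N,b]=-kb$; every local operator is a finite sum of such
terms. We put
\[
A=K-U(N),\qquad X=[\bar b-\omega(b)]^\dagger[\bar b-\omega(b)],\qquad
U_k=U(N+k)-U(N).
\]
We have $[U(N),\bar b]=-U_k\bar b$.
Hence $X$ and $[A,X]$ are polynomials in $U_k$ and in averages, all of which
are bounded and commute with each other up to $\Or(1/V)$.
It follows that $\gamma\equiv\|[X,[A,X]]\|=\Or(1/V)$.
By Eq.\ (\ref{speed}), the mean of $X$ in $\tilde\psi=e^{-iAt}\psi$ changes at
a rate of at most $(2\gamma\av A)^{1/2}$.
Moreover, $\av{\bar b(t)}=\av{\tilde\psi|e^{-itU_k}\bar b|\tilde\psi}$, and
$\tilde\psi$ has the same distribution of $N$ as $\psi$. We thus obtain
\begin{equation}
\bigl|\av{\bar b(t)}-\omega(b)\av{e^{-itU_k}}\bigr|^2
\le\av{\tilde\psi|X|\tilde\psi}
\le\av X+|t|\sqrt{2\gamma\av{K-U(N)}},
\label{law}
\end{equation}
where $\av X\to0$.
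No bound on $\av{\delta q^2}$ or $\av K$ was used in this derivation.
Taking $U=0$, we get our third main result.
{\em Every PPV of $\omega$ remains a PPV of $\omega$ for all times
$t=o(\sqrt{V/\av K})$.}
For bounded energy, the collapse time of observables is thus at least of order
$\sqrt V$.
Together with Eq.\ (\ref{wave}), this establishes for general lattice systems
the separation of time scales that Ref.\ \cite{SM} found for a state of
interacting bosons and expected to hold more widely.
If, in addition, some $U$ has $\av{K-U(N)}\to0$, then Eq.\ (\ref{law}) shows
that the phase-diffusion formula of Refs.\ \cite{wright,SM} is exact up to
times $\Or(\sqrt V)$.

As an example in which no hypothesis remains, we take the spin-$S$ XXZ
antiferromagnet with even $L$, $\mu=0$, and anisotropy $0<\Delta\le1$.
After a rotation of one sublattice,
\[
H=\sum_{\langle xx'\rangle}
(-S^1_xS^1_{x'}-S^2_xS^2_{x'}+\Delta S^3_xS^3_{x'}),\qquad
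n=S^3+S,\qquad\phi=S^1-iS^2 .
\]
The SGS has $N_0=SV$.
It has long-range order if $d\ge3$, or if $d=2$ and $S\ge1$ \cite{RP,Tasaki}.
Write $2S^3_xS^3_{x'}=(S^3_x+S^3_{x'})^2-(S^3_x)^2-(S^3_{x'})^2$.
Gaussian domination \cite{RP} states that subtracting a constant $2z$ inside
the first square, on all bonds, does not lower the ground-state energy.
That is, $K\ge4d\Delta z(N-N_0)-2d\Delta z^2V$ for all $z$.
Optimizing $z$ in each sector of $N$, we get
\begin{equation}
K\ge U(N)\equiv\frac\sigma{2V}(N-N_0)^2,\qquad\sigma=4d\Delta .
\label{GD}
\end{equation}
Hence $\mu'\ge\sigma$, and all the above results apply.

For $\Delta=1$, $d\ge2$ and large $S$, we can also show that the collapse takes
place. In this paragraph $c$ depends only on $d$.
The infrared bound \cite{RP} shows that the mean square of the staggered
magnetization per site is at least $S^2-cS$ as $V\to\infty$.
The SGS is a singlet, so the limiting distribution of this vector is isotropic,
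and its first component is $\bar a_1$.
Hence the SGS has a pure phase with $\omega(\phi)=m$ and $m^2\ge S^2-cS$.
Summing over the $d$ positive unit vectors $x$, we also find
\[
D_\infty=4\sum_x\omega(S^1_0S^1_x-S^3_0S^3_x)\le\sigma S(S+1).
\]
The optimal PPV has $\lim\av K\le D_\infty/8v$ by Eq.\ (\ref{bounds}), while
the uncertainty relation gives $\liminf\av{U(N)}\ge\sigma m^2/8v$.
Therefore $\limsup\av{K-U(N)}\le cS/v$.
For $b=\phi$, the operators $X$ and $A$ are of degree two in the spins and $m$,
and each commutator lowers the total degree by one.
Thus $\gamma\le cS^4/V$.
We put $t=\tau\sqrt{vV}/\sigma m$ with a fixed $\tau>0$.
We use Eq.\ (\ref{law}) once with $U=0$ and once with Eq.\ (\ref{GD}).
In the latter case we bound $\av{e^{-itU_1}}$ by Eq.\ (\ref{char}), with
$Y=(N-N_0)/\sqrt V$, $\beta=-m$ and $s=-\tau\sqrt v/m$. The two results are
\begin{equation}
\limsup\Bigl|\frac{\av{\bar\phi(t)}}m-1\Bigr|\le c\sqrt\tau,\qquad
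\limsup\Bigl|\frac{\av{\bar\phi(t)}}m\Bigr|\le\frac2\tau+c\sqrt\tau\,S^{-1/4}.
\end{equation}
For every sufficiently large fixed $S$, the order parameter is thus almost
intact for small $\tau$ and has lost half its magnitude at $\tau=8$.
The order $\sqrt V$ in our lower bound on the collapse time is therefore
optimal.

We have not proved that the collapse occurs at times of order $\sqrt V$ in
every system.
Also, our use of the Lieb--Robinson bound restricts the results to bounded
local interactions, which include hard-core lattice bosons but not bosons in
the continuum. Both extensions remain open.

\begin{thebibliography}{99}
\bibitem{cluster}
Let $b'$ be the mean of $b_x-\omega(b)$ over a fixed box.
Then $\overline{b'}=\bar b-\omega(b)$ and
$(\overline{b'})^2\le\overline{b'^2}$.
The expectation value of the right-hand side tends to $\omega(b'^2)$, which by
the cluster property vanishes as the box grows.
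Our proofs do not require $\omega$ to have the cluster property, and we do not
claim it for the pure phases of the SGS.
\bibitem{measure}
Modulo sequences that vanish in norm, the sequences $\bar b$ generate a
separable commutative C$^*$-algebra.
The map $b\mapsto\bar b$ is linear, positive, unital and translation invariant,
so each character of this algebra is a translation-invariant state of the
lattice.
Along a subsequence the SGS defines a state on the algebra, i.e., a probability
measure on the compact set of characters.
\end{thebibliography}

\end{document}
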